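\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\la{\langle}
\def\ra{\rangle}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\RM{\mathbb{R}}
\def\CM{\mathbb{C}}
\def\HM{\mathbb{H}}
\def\SM{\mathbb{S}}
\def\id{\mathrm{id}}
\def\vol{\mathrm{vol}}
\def\Ad{\mathrm{Ad}}
\def\cF{\mathcal{F}}
\def\cD{\mathcal{D}}
\def\cL{\mathcal{L}}
\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dv}{div}

\newtheorem{epr}{Proposition}[section]
\newtheorem{ath}[epr]{Theorem}
\newtheorem{elem}[epr]{Lemma}
\newtheorem{ecor}[epr]{Corollary}
\theoremstyle{definition}
\newtheorem{exe}[epr]{Example}

\title{Generalized Killing spinors of large degree on $\SM^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Four families of generalized Killing spinors are known on the round sphere $\SM^3$, and they lie in two homotopy classes. We show that this list is far from complete: for every integer $m\ge2$ there are generalized Killing spinors of degrees $-m^2$ and $m^2-1$. Consequently, the space of Lagrangian spheres in the nearly K\"ahler manifold $S^3\times S^3$ has infinitely many connected components. We also prove a sharp integral inequality for the degree, and we extend the rigidity theorem of Moroianu and Semmelmann.
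\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the equation
\beq\label{def}
\nabla_X\Psi=A(X)\cdot\Psi
\eeq
on the round sphere $\SM^3$, where $\Psi$ is a spinor field and $A$ is a field of symmetric endomorphisms. Its non-zero solutions are called {\it generalized Killing spinors}. They have constant length, which we normalize to $1$. A parallel spinor satisfies such an equation along any hypersurface \cite{bgm}, and every real analytic solution is of this form \cite{amm}.

Moroianu and Semmelmann \cite{ms} identified generalized Killing spinors on $\SM^3$ with divergence-free orthonormal frames, and with Lagrangian graphs in the nearly K\"ahler manifold $S^3\times S^3$. They listed four families of examples. Their main theorem, which rests on a result of Gluck and Gu \cite{gg}, says that a generalized Killing spinor having constant scalar product with a Killing spinor belongs to this list. The same conclusion holds if $A$ has at most two eigenvalues \cite{ms2}. Flamencourt and S.~Moroianu \cite{fm} obtained it when $A$ has constant eigenvalues, or is constant in an invariant frame, or is invariant along a Hopf eigenvector field. They also showed that the only infinitesimal deformations of the known endomorphisms come from isometries. To our knowledge no further example has been found, and the classification problem is recorded as open in \cite{im}. We refer to \cite{ueno} for an extension of the Lagrangian description to other $3$-manifolds, and to \cite{dvw,bmvv} for other Lagrangian submanifolds of $S^3\times S^3$.

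In a left-invariant frame a unit spinor is a map $\SM^3\to\SM^3$, so it has a degree, which determines its homotopy class. The known examples have degree $0$ or $-1$. We begin with two rigidity results. The trace of $A$ never vanishes, and we prove that if it is positive then the degree is non-positive, with equality only for Killing spinors (Theorem \ref{degree}). We then show that in the theorem of Moroianu and Semmelmann the scalar product need not be constant: it suffices that it does not change sign (Theorem \ref{sign}).

Our main result is that, in spite of all this rigidity, the four families do not exhaust the solutions. {\it For every integer $m\ge2$, the round sphere $\SM^3$ carries generalized Killing spinors of degrees $-m^2$ and $m^2-1$} (Theorem \ref{main}). It follows that divergence-free orthonormal frames exist in infinitely many homotopy classes. It also follows that the space of Lagrangian submanifolds of $S^3\times S^3$, shown in \cite{ms} to have at least three components, has infinitely many components consisting of embedded spheres.

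The new spinors are equivariant under a Hopf action. This reduces \eqref{def} to a system on $\SM^2$ which differs by a magnetic term from the equations of an isometric immersion into hyperbolic space. We solve it by deforming the metric and the magnetic field. The deformation starts from a tube around a hyperbolic geodesic, covered $m+1$ times and closed up by two caps. A positive Jacobi field keeps the linearized problem invertible along the way.

Several of our tools are adapted from other problems. The pointwise inequality behind Theorem \ref{degree} is modelled on the Jacobi inequalities for the $\sigma_2$-equation due to Warren and Yuan \cite{wy} and Qiu \cite{qiu}. The continuity method and the curvature estimate follow the treatment of Weyl's embedding problem, see \cite{nir,lw,gl}. The use of a positive Jacobi field is familiar from minimal surface theory \cite{fcs}.

We do not obtain a classification. In particular, we do not know whether degrees other than $-m^2$ and $m^2-1$ occur, nor whether the known examples are the only ones of degree $0$ or $-1$.

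\section{Degree and rigidity}

We use the conventions of \cite[Section 3]{ms}. The sphere $\SM^3$ is the group of unit quaternions, and its tangent spaces are identified with $\mathrm{Im}\,\HM$ by left translations. If $D$ is the resulting flat connection, the Levi-Civita connection is $\nabla_XY=D_XY+X\times Y$. A unit spinor is written $\Psi=[\tilde u,f]$ with $f:\SM^3\to\SM^3$, where $\tilde u$ is a lift of the left-invariant frame. Clifford multiplication is quaternionic multiplication from the left, and $\nabla_X\Psi=[\tilde u,X(f)+\frac12Xf]$. Thus \eqref{def} holds with
$$A=M+\tfrac12\id,\qquad M(X):=X(f)f^{-1},$$
and $\Psi$ is a generalized Killing spinor if and only if $M$ is symmetric. We set
$$\deg\Psi:=\deg f=\frac1{\vol(\SM^3)}\int_{\SM^3}\det M .$$

\begin{exe}\label{known}
Up to right multiplication by a constant, the four known families \cite[Example 3.2, Lemma 3.3]{ms} are
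$$(1)\ f=1,\qquad(2)\ f=g^{-1},\qquad(3)\ f=g^{-1}bg,\qquad(4)\ f=bg^{-1},$$
where $b$ is an imaginary unit quaternion. Their degrees are $0,-1,0,-1$. The first two are the Killing spinors with constants $\frac12$ and $-\frac12$.
\end{exe}

It is convenient to work with $W:=2A$. The inversion of $\SM^3$ acts on spinors by $f\mapsto\check f$, where $\check f(g):=g^{-1}f(g^{-1})$. Differentiating, we find
\beq\label{mirror}
\check W_g=-\Ad(g)^{-1}\,W_{g^{-1}}\,\Ad(g),\qquad\deg\check f=-1-\deg f .
\eeq
This involution therefore preserves generalized Killing spinors and changes the sign of $\tr A$.

For the rest of this section $\Psi$ is a generalized Killing spinor. We put
$$\sigma:=\tr W,\qquad T:=\sigma\,\id-W,\qquad P:=\cof W-\id,\qquad \Box:=\la T,\nabla^2\,\cdot\,\ra,$$
where the cofactor endomorphism is defined by $(\cof W)(X\times Y)=WX\times WY$. Throughout the paper, $\Delta=\tr\nabla^2$. The next lemma is essentially contained in \cite{ms2,fm}.

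\begin{elem}\label{basic}
We have
\beq\label{cod3}
(\nabla_XW)Y-(\nabla_YW)X=P(X\times Y),
\eeq
as well as $\tr\cof W=3$ and $\dv T=0$. Moreover $|\sigma|\ge3$, with equality exactly where $W=\pm\id$. If $\sigma>0$, the eigenvalues of $T$ lie in $(0,\frac43\sigma)$.
\end{elem}
\begin{proof}
The Maurer--Cartan equation for $df\,f^{-1}$ gives
$$(\nabla_XM)Y-(\nabla_YM)X=2MX\times MY+X\times MY+MX\times Y,$$
which is \eqref{cod3}. As $W$ and $P$ are symmetric, the two contractions of \eqref{cod3} are $\tr P=0$ and $\dv W=d\sigma$. The first one reads $\sigma^2=6+|W|^2$, whence the bound on $|\sigma|$. Finally $\tr T=2\sigma$ and $|T|^2=2\sigma^2-6$. So an eigenvalue $t$ of $T$ satisfies $t^2+\frac12(2\sigma-t)^2<2\sigma^2$, that is, $3t^2<4\sigma t$.
\end{proof}

\begin{epr}\label{jac}
If $\sigma>0$, then $\Box\log\sigma\ge2\sigma-\dfrac{20}\sigma+\dfrac23\det W$.
\end{epr}
\begin{proof}
Write $W_{ijk}=\nabla_kW_{ij}$ in an oriented orthonormal frame. Equation \eqref{cod3} becomes $W_{ijk}-W_{ikj}=\varepsilon_{kjl}P_{li}$, and commuting derivatives gives
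$$\Delta W_{ij}=\nabla_i\nabla_j\sigma+3W_{ij}-\sigma\delta_{ij}+\varepsilon_{kjl}\nabla_kP_{li}.$$
Applying $\Delta$ to $\sigma^2-|W|^2=6$ yields $\la T,\Delta W\ra=|\nabla W|^2-|\nabla\sigma|^2$. Since $\la T,W\ra=6$, we obtain
\beq\label{simons}
\Box\sigma=|\nabla W|^2-|\nabla\sigma|^2+2\sigma^2-18-T_{ij}\varepsilon_{kjl}\nabla_kP_{li}.
\eeq

Choose the frame so that $W$, $T$ and $P$ are diagonal at a given point, with eigenvalues $\lambda_i$, $t_i$ and $P_i$. Take indices modulo $3$ and set $x_k:=W_{k+1,k+2,k}$. Then \eqref{cod3} says that
\beq\label{diag}
W_{iki}=W_{iik},\qquad x_{k+1}-x_{k+2}=P_k .
\eeq
For distinct $i,k,l$ we have $\nabla_kP_{li}=-\lambda_kx_k$. Hence
$$T_{ij}\varepsilon_{kjl}\nabla_kP_{li}=-\sum_k\lambda_kx_k(t_{k+1}-t_{k+2})=-\sum_kx_k(P_{k+1}-P_{k+2})=|P|^2 .$$
By \eqref{diag} we also have
$$|\nabla W|^2=2\sum_kx_k^2+\sum_kq_k\ge\tfrac23|P|^2+\sum_kq_k,\qquad q_k:=W_{kkk}^2+3\sum_{i\ne k}W_{iik}^2 .$$

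Fix $k$ and put $\tau=t_k/\sigma\in(0,\frac43)$. Differentiating $\tr\cof W=3$ gives $\sum_it_iW_{iik}=0$. Thus $\nabla_k\sigma=\sum_i(1-\mu t_i)W_{iik}$ for every $\mu\in\RM$, and by the Cauchy--Schwarz inequality
$$(\nabla_k\sigma)^2\le q_k\Big((1-\mu t_k)^2+\tfrac13\sum_{i\ne k}(1-\mu t_i)^2\Big).$$
As $\sum t_i=2\sigma$ and $\sum t_i^2\le2\sigma^2$, the minimum of the last factor over $\mu$ is at most
$$\frac53-\frac23\,\frac{(1+\tau)^2}{1+\tau^2}=1-\frac{4\tau}{3(1+\tau^2)}\le\frac1{1+\tau}.$$
Therefore $\sum q_k\ge|\nabla\sigma|^2+\la T\nabla\sigma,\nabla\sigma\ra/\sigma$. We insert these facts into \eqref{simons} and use $|P|^2=6-2\sigma\det W$ to get
$$\Box\sigma-\frac{\la T\nabla\sigma,\nabla\sigma\ra}\sigma\ge2\sigma^2-20+\frac23\sigma\det W .$$
Division by $\sigma$ finishes the proof.
\end{proof}

\begin{ath}\label{degree}
Let $\Psi$ be a generalized Killing spinor on $\SM^3$. If $\tr A>0$, then
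\beq\label{ineq}
\frac1{\vol(\SM^3)}\int_{\SM^3}\frac{(\sigma-3)(\sigma+5)}\sigma\le-4\deg\Psi .
\eeq
In particular $\deg\Psi\le0$, with equality if and only if $\Psi$ is a Killing spinor with constant $\frac12$. If $\tr A<0$, then $\deg\Psi\ge-1$, with equality if and only if $\Psi$ is a Killing spinor with constant $-\frac12$.
\end{ath}
\begin{proof}
Assume that $\sigma>0$. Since $\dv T=0$, the integral of $\Box\log\sigma$ vanishes. Moreover $8\det M=\det(W-\id)=\det W+\sigma-4$. Integrating the inequality of Proposition \ref{jac} therefore gives \eqref{ineq}. The integrand in \eqref{ineq} is non-negative and vanishes only where $W=\id$. The case $\sigma<0$ follows by \eqref{mirror}.
\end{proof}

The inequality \eqref{ineq} is an equality for the families (1) and (4), for which $\sigma=3$ and $\sigma=5$ respectively.

\begin{ath}\label{sign}
Let $\Psi$ be a generalized Killing spinor on $\SM^3$, and let $\Phi\neq0$ be a Killing spinor with constant $\frac12$. If $\la\Psi,\Phi\ra$ does not change sign, then $\Psi$ belongs to family $(1)$ or $(3)$ of Example \ref{known}.
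\end{ath}
\begin{proof}
After right multiplication by constants we may assume that $\Phi=[\tilde u,1]$ and that $\alpha:=\la\Psi,\Phi\ra=\mathrm{Re}\,f\ge0$. In an eigenframe of $W$, Equation \eqref{diag} gives
$$(\dv\cof W)_1=\lambda_3(W_{221}-W_{122})+\lambda_2(W_{331}-W_{133})=0,$$
and likewise for the other components. Hence the symmetric tensor $MT=\frac12(3\,\id-\cof W-T)$ is divergence-free. In a left-invariant orthonormal frame we then compute
$$\Box f=\sum_ie_i\big((MTe_i)f\big)=\dv(MT)f+\sum_i(MTe_i)(Me_i)f=-\tr(TM^2)f .$$
So $\Box\alpha=-\tr(TM^2)\alpha$, where $T$ is definite. By the strong maximum principle, either $\alpha>0$ or $\alpha\equiv0$. In the first case, integration gives $M=0$, so $f$ is constant. The second case is covered by \cite[Theorem 5.2]{ms}, which states that $\Psi$ belongs to family (1) or (3) whenever $\alpha$ is constant.
\end{proof}

\section{Reduction to a surface}

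In this section we introduce a system of equations on surfaces, and show that on $\SM^2$ it describes equivariant generalized Killing spinors.

Let $\Sigma$ be an oriented surface. By {\it data} on $\Sigma$ we mean a Riemannian metric, a Hermitian line bundle $\Lambda$ with a unitary connection, and a constant $\kappa>0$. We denote the Gauss curvature by $K$ and the curvature of $\Lambda$ by $iF\,\vol$. Let $E=\mathrm T\Sigma\oplus\RM\nu$, where $\nu$ is a parallel unit section, and orient $E$ by $(e_1,e_2,\nu)$ for any oriented orthonormal frame $(e_1,e_2)$ of $\Sigma$. For $v\in E$ we write $v^\times$ for the endomorphism $v\times\cdot\,$. The rotation of $\mathrm T\Sigma$ by a right angle is $J=\nu^\times$. Vectors and $1$-forms are identified by means of the metric.

A {\it framing} is an orientation-preserving bundle isometry $R:\Lambda\oplus\RM\to E$. It determines a unit section
$$y:=R(0,1)=p+u\nu,\qquad p\in\mathrm T\Sigma,$$
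and two $E$-valued $1$-forms $B$ and $\Theta$, given by
$$(\nabla_XR)R^{-1}=B(X)^\times,\qquad\Theta(X)=B(X)-\kappa\,y\times X .$$
We call $R$ a {\it solution} if
$$\eta:=\la\Theta,\nu\ra=0\qquad\hbox{and}\qquad\tau:=\la\Theta(e_1),e_1\ra+\la\Theta(e_2),e_2\ra=0 .$$
Equivalently, $\Theta=-JS$ for a symmetric endomorphism $S$ of $\mathrm T\Sigma$. We put $H:=\tr S$, and we say that the solution is {\it convex} if $S$ is positive definite.

\begin{elem}\label{structure}
Every solution satisfies
\begin{gather}
\nabla_Xp=\kappa\big(X-\la X,p\ra p\big)-uSX,\qquad du=Sp-\kappa up,\label{dp}\\
\det S=K+\kappa^2+Fu,\qquad(\nabla_{e_1}S)e_2-(\nabla_{e_2}S)e_1=-FJp.\label{gc}
\end{gather}
\end{elem}
\begin{proof}
The equations \eqref{dp} are the components of
$$\nabla_Xy=B(X)\times y=\kappa\big(X-\la X,y\ra y\big)-(JSX)\times y .$$
The framing carries the connection of $\Lambda\oplus\RM$ to $\nabla-B^\times$. Comparing curvatures, we get
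$$Fy=-K\nu-d^\nabla B(e_1,e_2)+B(e_1)\times B(e_2).$$
We substitute $B(X)=-JSX+\kappa\,y\times X$, use the formula for $\nabla y$, and expand the double cross products:
\begin{align*}
d^\nabla B(e_1,e_2)&=-J\,d^\nabla S(e_1,e_2)+\kappa^2(\nu+uy)-\kappa Hy-\kappa JSJp,\\
B(e_1)\times B(e_2)&=(\det S)\nu+\kappa^2uy-\kappa Hy-\kappa JSJp .
\end{align*}
Hence $Fy=(\det S-K-\kappa^2)\nu+J\,d^\nabla S(e_1,e_2)$, which is \eqref{gc}.
\end{proof}

\begin{epr}\label{lift}
Let $m\ge1$ be an integer, and consider on the unit sphere $\SM^2$ data with $F=\kappa=m$. Every solution gives rise to a generalized Killing spinor $[\tilde u,f]$ on $\SM^3$ of degree $-m^2$, with $f(e^{it}g)=f(g)e^{imt}$.
\end{epr}
\begin{proof}
Consider the Hopf map $\pi(g)=g^{-1}ig=:x\in\SM^2\subset\mathrm{Im}\,\HM$, whose fibres are the orbits $e^{it}g$. In the left trivialization its differential is $\xi\mapsto2x\times\xi$. So the unit vertical vector is $x$, and the horizontal lift of $X\in\mathrm T_x\SM^2$ is $-\frac12JX$. The connection form $\vartheta(\xi)=\la x,\xi\ra$ satisfies $d\vartheta=\frac12\pi^*\vol$.

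A line bundle with connection on $\SM^2$ is determined up to isomorphism by its curvature. We may thus take as sections of $\Lambda$ the functions $z:\SM^3\to\CM j$ with $z(e^{it}g)=e^{-2imt}z(g)$, and as connection $d+2im\vartheta$. We identify $E$ with $\SM^2\times\mathrm{Im}\,\HM$ by setting $\nu=x$. The trivial connection is then $\nabla_X+(JX)^\times$.

A solution $R$ defines a map $\tilde R:\SM^3\to\mathrm{SO}(\mathrm{Im}\,\HM)$ by $\tilde Ri=y\circ\pi$ and $\tilde Rz=(Rz)\circ\pi$. It satisfies $\tilde R(e^{it}g)=\tilde R(g)\Ad(e^{imt})$. Since $\SM^3$ is simply connected, $\tilde R=\Ad(f)$ for a map $f:\SM^3\to\SM^3$, and by continuity $f(e^{it}g)=f(g)e^{imt}$. Differentiating this relation gives
$$Mx=m\,fif^{-1}=mp+mu\,x .$$
Next, $d\tilde R(\xi)\tilde R^{-1}=2(M\xi)^\times$, and on the horizontal lift of $X$ this equals $(B(X)+JX)^\times$. As $y\times X=uJX-\la p,JX\ra x$, we find
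$$M(JX)=-B(X)-JX=JSX-(1+mu)JX+m\la p,JX\ra x .$$
These two formulas show that $M$ is symmetric.

Finally, $y^*\mathrm T\SM^2\cong\Lambda$ has Euler number $-\frac1{2\pi}\int F\,\vol=-2m$, so $y:\SM^2\to\SM^2$ has degree $-m$. The map $g\mapsto f(g)^{-1}$ covers $y$, because $\pi(f^{-1})=fif^{-1}$, and it has degree $-m$ on each Hopf fibre. Its degree is therefore $m^2$, and $\deg f=-m^2$.
\end{proof}

\section{A priori estimates}

We call data {\it admissible} if $K+\kappa^2>|F|$ everywhere. The data of Proposition \ref{lift} are admissible, since $1+m^2>m$.

\begin{epr}\label{compact}
Consider a smooth family of admissible data on the $2$-sphere, parametrized by $[0,1]$. The set of all convex solutions for these data is compact in the $C^\infty$ topology.
\end{epr}
\begin{proof}
The constants $C$ and the $O$-terms below depend only on the family. By \eqref{gc}, the function $G:=\det S$ is bounded above and below by positive constants. In particular $H$ is bounded away from zero, and $|\nabla p|+|\nabla u|\le CH$ by \eqref{dp}.

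We first bound $H$ from above. In this proof we write $T:=H\,\id-S$, which is positive definite, and $\Box:=\la T,\nabla^2\,\cdot\,\ra$. By \eqref{dp}, $\nabla p$ is symmetric. So $p=d\psi$ for a function $\psi$, which we normalize by $\min\psi=0$. As $|p|\le1$, the function $\rho:=e^{\kappa\psi}$ satisfies $1\le\rho\le C$. Moreover $\nabla^2\rho=\kappa\rho(\kappa\,\id-uS)$, so that
\beq\label{rho}
\Box\rho=\kappa\rho(\kappa H-2uG)\ge\kappa^2H-C .
\eeq
The second equation in \eqref{gc} gives $\dv S=dH+O(1)$ and, after commuting derivatives, $\Delta S=\nabla^2H+O(H)$. From \eqref{dp} we get $\Delta u=\la\nabla H,p\ra+O(H^2)$, whence $|\Delta G|\le C|\nabla H|+CH^2$. On the other hand, $\Delta G=\la T,\Delta S\ra+|\nabla H|^2-|\nabla S|^2$. Consequently
\beq\label{boxH}
\Box H\ge|\nabla S|^2-|\nabla H|^2-C|\nabla H|-CH^2 .
\eeq

Let $b\ge1$ be a constant to be chosen; $C$ will not depend on it, whereas $C_b$ may. At a maximum point of $\log H+b\rho$ we have $|\nabla H|\le CbH$. We may assume that at this point $H$ exceeds a large constant depending on $b$. Diagonalize $S$ there, with eigenvalues $\lambda_1\ge\lambda_2$, so that $\lambda_2\le C/H$ and $\lambda_1-\lambda_2\ge H/2$. Denote covariant derivatives by additional subscripts. From
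$$G_k=\lambda_2H_k+(\lambda_1-\lambda_2)S_{22k},\qquad|G_k|\le CH,$$
we deduce $S_{22k}=O(1)$. Hence $S_{11k}=H_k+O(1)$, and $S_{121}=H_2+O(1)$ by \eqref{gc}. It follows that
$$|\nabla S|^2-|\nabla H|^2=2\sum_k\big(S_{12k}^2-S_{11k}S_{22k}\big)\ge H_2^2-C|\nabla H|-C .$$
We also have
$$\la T\nabla H,\nabla H\ra=\lambda_2H_1^2+\lambda_1H_2^2\le C_bH+H\,H_2^2 .$$
With \eqref{boxH} this gives $\Box\log H\ge-CH-C_b$. By \eqref{rho},
$$0\ge\Box(\log H+b\rho)\ge(b\kappa^2-C)H-C_b .$$
For $b$ large this bounds $H$ at the maximum point, and therefore everywhere. So $S$, $S^{-1}$ and $\nabla R$ are uniformly bounded.

For the higher estimates we use isothermal coordinates and the orthonormal frame parallel to the coordinate directions. Put $Z_{ij}:=\partial_jS_{1i}$. The second equation in \eqref{gc} and the derivative of the first one give
\beq\label{ell}
Z_{12}-Z_{21}=f_1,\qquad S_{22}Z_{11}-2S_{12}Z_{21}+S_{11}Z_{22}=f_2,
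\eeq
where $f_1,f_2$ are smooth functions of the point, of $R$ and of $S$. Together with $S_{22}=(G+S_{12}^2)/S_{11}$, this is a uniformly elliptic first order system for $(S_{11},S_{12})$ with bounded right-hand side. It implies $|Z|^2\le-C\det Z+C$.

A bounded plane map $\zeta$ with $|d\zeta|^2\le C\det d\zeta+C$ satisfies an interior H\"older estimate depending only on $C$ and $\sup|\zeta|$ \cite[Theorem 12.3]{gt}. We apply this to $\zeta=(S_{12},S_{11})$ and obtain a uniform H\"older bound for $S$. Since $\nabla R$ is a function of $R$ and $S$, the Schauder estimates for \eqref{ell} now bound all derivatives of $S$ and $R$ inductively. Limits of convex solutions are convex, because $S^{-1}$ is bounded.
\end{proof}

\section{Deformation of symmetric solutions}

We start by linearizing the equations. Let $\cX$ be the space of sections of $E$ of class $C^{2,1/2}$. Let $\cY$ be the space of pairs $(\eta,\tau)$, consisting of a $1$-form and a function, such that $\eta$, $d\eta$ and $\tau$ are of class $C^{1,1/2}$. All H\"older norms are suprema of local norms.

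For a smooth framing $R$, let $\cF(v)$ be the pair $(\eta,\tau)$ associated with $\exp(v^\times)R$. The form $\eta$ is the pull-back of a fixed $1$-form on the bundle of all framings, so $d\eta$ involves only first derivatives of $v$. Hence $\cF:\cX\to\cY$ is a smooth map.

The first variations of $y$ and $B$ in the direction $v$ are $v\times y$ and $\nabla v+v\times B$. By the Jacobi identity, the first variation of $\Theta(X)$ is
$$\nabla_Xv+v\times\Theta(X)+\kappa\big(\la y,X\ra v-\la y,v\ra X\big).$$
Write $v=V+h\nu$ with $V$ tangent. If $R$ is a solution, we obtain $d\cF_0=\cD$, where
$$\cD v:=\big(dh+\kappa hp-SV,\ \dv V-\kappa\la p,V\ra+(H-2\kappa u)h\big).$$
The operator $\cD$ makes sense for any framing and any positive definite $S$. In that generality, $d\cF_0-\cD$ is an operator of order zero whose coefficients are linear in $\Theta+JS$.

\begin{elem}\label{lin}
There is a function $c$ such that, with $\cL h:=\dv(S^{-1}\nabla h)+ch$, the equation $\cD v=(\eta,\tau)$ is equivalent to
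\beq\label{red}
V=S^{-1}(dh+\kappa hp-\eta),\qquad\cL h=\tau+\dv(S^{-1}\eta)-\kappa\la p,S^{-1}\eta\ra .
\eeq
If $(\eta,\tau)\in\cY$, every solution of \eqref{red} defines an element $v\in\cX$, and
\beq\label{schauder}
\|v\|_\cX\le C\big(\|\cD v\|_\cY+\sup|h|\big).
\eeq
The constant $C$ depends only on local bounds for the data, $R$, $S$, $S^{-1}$ and their derivatives.
\end{elem}
\begin{proof}
Eliminating $V$ gives \eqref{red}, with
$$c=\kappa\dv(S^{-1}p)-\kappa^2\la S^{-1}p,p\ra+H-2\kappa u .$$
The Schauder estimates control $h$ in $C^{2,1/2}$, and hence $V$ in $C^{1,1/2}$. Then $\dv V$ and $d(SV)=\kappa\,d(hp)-d\eta$ are controlled in $C^{1,1/2}$. The operator $V\mapsto(\dv V,d(SV))$ is elliptic, so $V$ is controlled in $C^{2,1/2}$.
\end{proof}

From now on we fix an integer $m\ge1$ and put $N:=m+1$. Data on the sphere are called {\it symmetric} if they have the following form. The metric is
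$$ds^2+r(s)^2d\varphi^2,\qquad s\in[-\ell,\ell],\quad\varphi\in\RM/2\pi\mathbb Z,$$
with $r$ even. Away from the poles, $\Lambda$ is the trivial bundle with connection $d+ia(s)\,d\varphi$, where $a$ is odd and $a(\pm\ell)=\pm m$. It is extended over the pole $s=\pm\ell$ by the section $e^{\mp im\varphi}$. Thus $F=a'/r$. The data of Proposition \ref{lift} are symmetric, with $r=\cos s$ and $a=m\sin s$.

We use the frame $e_1=\partial_s$, $e_2=\partial_\varphi/r$, $\nu$ of $E$, and the standard basis of $\CM\oplus\RM$. Away from the poles a framing is then a function with values in $\mathrm{SO}(3)$, and
\beq\label{B0}
B=B_0+(r'\nu-ay)\,d\varphi,\qquad\hbox{where}\quad dR\,R^{-1}=B_0^\times .
\eeq
Let $\iota_1=\mathrm{diag}(-1,1,1)$ and $\iota_2=\mathrm{diag}(1,-1,1)$. A framing is called {\it symmetric} if
\beq\label{sym}
\begin{gathered}
R(s,\varphi+2\pi/N)=R(s,\varphi),\\
R(-s,\varphi)=\iota_1R(s,\varphi)\iota_1,\qquad R(s,-\varphi)=\iota_2R(s,\varphi)\iota_2 .
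\end{gathered}
\eeq
These conditions express invariance under the finite group generated by the reflections in the equator and in the meridians $\varphi=0$ and $\varphi=\pi/N$. The action on $E$ and $\Lambda$ extends over the poles and preserves the connections. Being rotation vectors, $v$ and $\Theta$ acquire an additional sign under each reflection, and with this convention $\cF$ is equivariant. We henceforth restrict $\cX$ and $\cY$ to their invariant subspaces. In particular $h$ is {\it odd}, meaning that it changes sign under each reflection.

Since $\cL$ is self-adjoint and elliptic, Lemma \ref{lin} shows that $\cD:\cX\to\cY$ is an isomorphism as soon as $\cL$ has no odd functions in its kernel.

If $R$ is a solution for symmetric data, so is $R(s,\varphi+t)$ for every $t$. Hence $v=B_0(\partial_\varphi)$ lies in the kernel of $\cD$. By \eqref{B0}, its normal component is
\beq\label{w}
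w:=\kappa r\la p,e_1\ra+au-r',\qquad\hbox{so that}\quad\cL w=0 .
\eeq
For every symmetric framing, this formula defines a smooth function $w$ on the sphere, which is odd in $s$ and even in $\varphi$. We say that a symmetric convex solution is {\it positive} if $w>0$ for $s>0$ and $\partial_sw>0$ along the equator.

\begin{epr}\label{cont}
If some admissible symmetric data have a positive solution, then all admissible symmetric data have one.
\end{epr}
\begin{proof}
Any two sets of admissible symmetric data can be joined by a piecewise smooth path of such data. Indeed, after rescaling $s$ they are defined on the same sphere and the same bundle $\Lambda$. We first increase $\kappa$ to a large value, then interpolate linearly the metrics and the connections, and finally decrease $\kappa$. Along the path we identify the bundles $E$ by means of the frames $(e_1,e_2,\nu)$. It suffices to show that the set of parameters admitting a positive solution is open and closed.

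Let $R$ be a positive solution, and let $h$ be an odd function with $\cL h=0$. The quotient $h/w$ is smooth on the closed hemisphere $s\ge0$, and
\beq\label{quot}
\dv\big(w^2S^{-1}\nabla(h/w)\big)=0 .
\eeq
We multiply by $h/w$ and integrate. There is no boundary term, since $w$ vanishes on the equator, so $h/w$ is constant. As $h$ vanishes on the meridian $\varphi=0$, we get $h=0$. Thus $\cD$ is an isomorphism, and the implicit function theorem provides symmetric solutions for nearby data. They are convex, and smooth by the ellipticity of \eqref{ell}. They are positive because $w$ is odd in $s$ and varies continuously in $C^1$. This proves openness.

By Proposition \ref{compact}, a sequence of positive solutions has a subsequence converging to a symmetric convex solution, for which $w\ge0$ on $s\ge0$. At the pole $s=\ell$, the first condition in \eqref{sym} forces $p=0$. There $u=\pm1$ and $w=1+mu$, so a positive solution has $w=N$ at this pole. The same then holds in the limit. The strong maximum principle and Hopf's boundary lemma, applied to $\cL w=0$, show that the limit is positive.
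\end{proof}

\section{The new spinors}

It remains to find one positive solution. We take $\kappa=1$ and glue two explicit local solutions on a long capped cylinder.

Choose a rotationally symmetric cap with coordinate $s$ increasing towards its pole, in the following way. The function $r$ is concave, equal to a constant $r_0$ near the boundary, and satisfies $r'=-1$ near the pole. The function $a$ is non-decreasing, equal to $0$ near the boundary and to $m$ near the pole. Then $K\ge0$ and $F\ge0$, and after enlarging the metric by a constant factor we also have $F<1$. Let $\Sigma_L$ be the flat cylinder $|s|\le2L$, $r=r_0$, $a=0$, closed by this cap and its mirror image. This defines admissible symmetric data for every $L\ge1$. We put $\beta:=N\varphi$ and define $\mu>0$ by $r_0=N\sinh\mu$.

\begin{elem}\label{cap}
On the cap, extended by a half-infinite cylinder, there is a convex solution
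$$R_{\rm cap}=Q_2(\theta(s))\,Q_3(\beta),$$
where $Q_j(\cdot)$ denotes the rotation about the $j$-th axis. It satisfies the first and third conditions in \eqref{sym}, and $w=N\cos\theta>0$. On the cylinder, $\cos\theta=\tanh\mu$ and $\sin\theta=1/\cosh\mu$.
\end{elem}
\begin{proof}
For a framing of this form we have $y=\sin\theta\,e_1+\cos\theta\,\nu$ and $B_0=\theta'e_2\,ds+Ny\,d\varphi$. With $b:=N-a\ge1$, Equation \eqref{B0} gives
\begin{align*}
\Theta(e_1)&=(\theta'-\cos\theta)\,e_2,\\
\Theta(e_2)&=\Big(\frac{b\sin\theta}r+\cos\theta\Big)e_1+\frac{b\cos\theta+r'-r\sin\theta}r\,\nu .
\end{align*}
So $\tau=0$, and $\eta=0$ if and only if $b\cos\theta-r\sin\theta=-r'$. Since $0\le-r'\le1\le b$, this equation has the solution
$$\theta=\arccos\frac{-r'}{\sqrt{b^2+r^2}}-\arctan\frac rb\ \in\Big(-\frac\pi2,\frac\pi2\Big),$$
which is smooth where $r>0$. On the cylinder it gives $\tan\theta=N/r_0=1/\sinh\mu$.

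Near the pole we have $b=-r'=1$, so $\theta=0$ and $S=\id$. There $R_{\rm cap}$ maps the smooth section $e^{-im\varphi}$ of $\Lambda$ to the smooth vector field $\cos\varphi\,e_1+\sin\varphi\,e_2$, so it extends smoothly over the pole. As $\det S>0$ by \eqref{gc}, the solution is convex everywhere. The symmetries are clear, and $w=\la B_0(\partial_\varphi),\nu\ra=N\cos\theta$.
\end{proof}

\begin{elem}\label{tube}
On the infinite flat cylinder $r=r_0$, $a=0$ there is a solution $R_{\rm tube}$ satisfying \eqref{sym}, with $S=\mathrm{diag}(\tanh\mu,\coth\mu)$ and
$$w=\frac{r_0\sinh t}\rho,\qquad\hbox{where}\quad t=\frac s{\cosh\mu},\quad\rho=\cosh\mu\cosh t-\sinh\mu\cos\beta .$$
Moreover, $R_{\rm tube}-R_{\rm cap}$ tends to zero with all its derivatives as $s\to+\infty$.
\end{elem}
\begin{proof}
Let $\mathrm H^3$ be the hyperboloid $\la x,x\ra=-1$, $x_0>0$, in Minkowski space $\RM^{1,3}$. Set $n=(1,0,1,0)$, $\epsilon=(0,0,0,1)$ and $\rho=-\la x,n\ra$. The vector fields
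$$y=x-\frac n\rho,\qquad z=\epsilon+\la x,\epsilon\ra\frac n\rho$$
on $\mathrm H^3$ are orthonormal. The Levi-Civita connection $\bar\nabla$ satisfies $\bar\nabla_Xy=X-\la X,y\ra y$ and $\bar\nabla_Xz=-\la X,z\ra y$. So the frame $R=(z\times y,z,y)$ satisfies $\bar\nabla_XR=(y\times X)^\times R$.

The map
$$x=(\cosh\mu\cosh t,\ \cosh\mu\sinh t,\ \sinh\mu\cos\beta,\ \sinh\mu\sin\beta)$$
is an isometric immersion of our cylinder, which covers a tube around a geodesic $N$ times. Its unit normal $\nu=\partial x/\partial\mu$ satisfies $\bar\nabla\nu=S$, with $S$ as in the statement. Thus $E=x^*\mathrm{TH}^3$, where we orient $\mathrm H^3$ accordingly, and $\bar\nabla=\nabla+(JS)^\times$. The pull-back $R_{\rm tube}$ of $R$ therefore has $\Theta=-JS$.

In the frame $(e_1,e_2,\nu)$ we find
\begin{align*}
y&=\rho^{-1}(\sinh t,\ \sin\beta,\ \sinh\mu\cosh t-\cosh\mu\cos\beta),\\
z&=(0,\ \cos\beta,\ \cosh\mu\sin\beta)-\sinh\mu\sin\beta\;y .
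\end{align*}
The symmetries \eqref{sym} and the formula for $w$ can be read off from these expressions. They are smooth functions of $(e^{-t},\beta)$ up to $e^{-t}=0$. With $\theta$ as on the cylinder in Lemma \ref{cap}, their values at $e^{-t}=0$ are
$$y=(\sin\theta,0,\cos\theta),\qquad z=(-\cos\theta\sin\beta,\ \cos\beta,\ \sin\theta\sin\beta).$$
These are the last two columns of $R_{\rm cap}$.
\end{proof}

\begin{epr}\label{start}
For $L$ large enough, the data on $\Sigma_L$ have a positive solution.
\end{epr}
\begin{proof}
For large $s$ we can write $R_{\rm tube}=\exp(v_0^\times)R_{\rm cap}$, where $v_0$ tends to zero with all its derivatives. Fix a smooth function $\chi$ which equals $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$. Define $R_L$ to be $R_{\rm tube}$ for $0\le s\le L$ and $\exp(\chi(s-L)v_0^\times)R_{\rm cap}$ for $s\ge L$, and extend it to $\Sigma_L$ by \eqref{sym}. This is a smooth symmetric framing, and it is a solution outside the bands $L\le|s|\le L+1$.

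Let $S_L$ be the symmetric part of the endomorphism obtained by applying $J$ to the tangential part of $\Theta$. Let $\cF_L$ and $\cD_L$ be the operators associated with $R_L$ and $S_L$. The data, $R_L$, $S_L$ and $S_L^{-1}$ satisfy local bounds independent of $L$, and $\Theta+JS_L\to0$ in every $C^k$ norm. Hence
\beq\label{small}
\|\cF_L(0)\|_\cY\to0,\qquad\|(d\cF_L)_0-\cD_L\|\to0\qquad\hbox{as }L\to\infty .
\eeq

We claim that $\|v\|_\cX\le C\|\cD_Lv\|_\cY$ for all large $L$, with $C$ independent of $L$. Otherwise there are invariant sections $v_L$, for a sequence $L\to\infty$, with $\|v_L\|_\cX=1$ and $\|\cD_Lv_L\|_\cY\to0$. By \eqref{schauder}, there are points with $s\ge0$ at which $|h_L|$ is bounded away from zero. We pass to a pointed limit at these points. Along a subsequence, they stay at bounded distance from the equator, or at bounded distance from the pole, or they move away from both. The limit is, respectively,
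\begin{enumerate}
\item the half-cylinder $s\ge0$ with the solution $R_{\rm tube}$;
\item the capped half-cylinder with the solution $R_{\rm cap}$;
\item the infinite cylinder with the solution $R_{\rm cap}$.
\end{enumerate}
In each case we obtain a bounded function $h\not\equiv0$ with $\cL h=0$. It vanishes on $\varphi=0$, and in case (1) also on $s=0$. By Lemmas \ref{cap} and \ref{tube}, the function $w$ is positive, except for a simple zero along $s=0$ in case (1). So \eqref{quot} holds. Multiplying it by $\zeta^2h/w$, for a compactly supported function $\zeta(s)$, we obtain
$$\int w^2\big\la S^{-1}\nabla(\zeta h/w),\nabla(\zeta h/w)\big\ra=\int h^2\la S^{-1}\nabla\zeta,\nabla\zeta\ra .$$
Let $\zeta$ equal $1$ on a large compact set and decrease linearly to $0$ over a length $k$ on each cylindrical end. The right-hand side is then $O(1/k)$. Hence $h/w$ is constant, so $h=0$. This contradiction proves the claim.

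In particular, the operator $\cL$ on $\Sigma_L$ has no odd functions in its kernel. So $\cD_L$ is an isomorphism, with uniformly bounded inverse. By \eqref{small}, the same is true of $(d\cF_L)_0$. The second derivatives of $\cF_L$ are uniformly bounded on the unit ball of $\cX$. The contraction principle thus yields $v\in\cX$ with $\cF_L(v)=0$ and $\|v\|_\cX\le C\|\cF_L(0)\|_\cY$. For large $L$ the solution $\exp(v^\times)R_L$ is convex, and it is smooth by the ellipticity of \eqref{ell}.

Finally, Lemmas \ref{cap} and \ref{tube} provide $\delta>0$, independent of $L$, such that the function \eqref{w} of $R_L$ satisfies $\partial_sw\ge\delta$ for $|s|\le\delta$ and $w\ge\delta^2$ for $s\ge\delta$. Since $\|v\|_\cX\to0$, our solution is positive for large $L$.
\end{proof}

We can now prove the main result of this article.

\begin{ath}\label{main}
For every integer $m\ge1$, the round sphere $\SM^3$ carries a generalized Killing spinor $[\tilde u,f_m]$ of degree $-m^2$ such that $f_m(e^{it}g)=f_m(g)e^{imt}$. It also carries one of degree $m^2-1$. For $m\ge2$ these spinors are not homotopic to any member of the four families of Example \ref{known}.
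\end{ath}
\begin{proof}
By Propositions \ref{start} and \ref{cont}, all admissible symmetric data have a positive solution. This applies to the unit sphere with $F=\kappa=m$, and Proposition \ref{lift} then produces $f_m$. By \eqref{mirror}, the map $\check f_m$ defines a generalized Killing spinor of degree $m^2-1$. The spinors of Example \ref{known} have degree $0$ or $-1$.
\end{proof}

We end by translating this result into the two other languages of \cite{ms}.

\begin{ecor}
Infinitely many homotopy classes of frames on $\SM^3$ contain an orthonormal frame of divergence-free vector fields. The nearly K\"ahler manifold $S^3\times S^3$ contains, for every $m\ge1$, an embedded Lagrangian sphere in the class $(1,m^2)\in H_3(S^3\times S^3,\mathbb Z)$. In particular, the space of its embedded Lagrangian spheres has infinitely many connected components.
\end{ecor}
\begin{proof}
By \cite[Lemmas 3.1 and 4.1]{ms}, the symmetry of $M$ is equivalent to the vanishing of the divergence of the vector fields $gf(g)af(g)^{-1}$, $a\in\mathrm{Im}\,\HM$. It is also equivalent to the graph of $g\mapsto f(g)^{-1}$ being Lagrangian. For $f=f_m$, the frames obtained from $a=i,j,k$ are pairwise non-homotopic, since the $f_m$ have different degrees. The graph has homology class $(1,m^2)$, which up to sign is constant under deformations.
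\end{proof}

\end{document}
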